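\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\home}{\operatorname{home}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The Round Complexity of Courcelle's Theorem in the \CONGEST{} Model}
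\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Courcelle's theorem, graph properties definable in monadic second-order logic (MSO) are easy to decide on graphs of bounded treewidth. Jauregui, Li, Montealegre and Todinca proved a distributed counterpart: on a \CONGEST{} network of bounded treewidth with $n$ vertices and diameter $D$, such a property can be decided in $D\cdot\operatorname{polylog} n$ rounds. Since $\Omega(D)$ rounds are necessary, it is natural to hope for $O(D)$.

We show that $O(D)$ is impossible, and we determine the correct bound for every $D\ge\log n/\log\log n$: it is $\Theta(D\log n/\log D)$. Our algorithm is deterministic and runs in $O(D\log n/\log D)$ rounds for all $D$. It also solves optimization and counting problems, and it tests exactly whether the treewidth is at most a given constant. Our lower bound is $\Omega(D\cdot\min\{D,\log n/\log D\})$. It holds for randomized algorithms on planar networks of treewidth $3$ and, with a larger constant treewidth, for $3$-colorability and minimum spanning tree. For smaller diameters we match the lower bound when the vertices know the topology and only the labels are unknown.
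\end{abstract}

\section{Introduction}

\subsection{Algorithmic Meta-Theorems}

An algorithmic meta-theorem supplies one algorithm for all the problems definable in some logic, on all the graphs of some class. The model for such statements is due to Courcelle~\cite{Cou90}. It concerns \emph{monadic second-order logic} (MSO), whose formulas quantify over vertices, edges, and sets of vertices or edges. Colorability with three colors, Hamiltonicity and connectivity are all definable in MSO. Courcelle proved that every MSO property can be decided in linear time on graphs of bounded treewidth. This remains true for the logic CMSO, which can also test the size of a set modulo a constant. It extends to optimizing over the sets that satisfy a formula, and to counting them~\cite{BPT92,CE12}.

\subsection{Distributed Computing and Complexity Barriers}

In the \CONGEST{} model~\cite{Pel00} the input graph is also the communication network, and each edge carries $O(\log n)$ bits per round. Distance and bandwidth both limit what can be done. Because of distance, global properties need $\Omega(D)$ rounds on networks of diameter $D$. Because of bandwidth, even a minimum spanning tree needs $\tilde\Omega(\sqrt n)$ rounds on some networks of logarithmic diameter~\cite{PR00,DHK12}.

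Jauregui, Li, Montealegre and Todinca~\cite{JLMT} showed that bounded treewidth removes almost all of the second obstacle. They decide every MSO property in $\tilde O(D)$ rounds, where $\tilde O$ hides an unspecified power of $\log n$. They point out that this factor is all that remains to be improved. To our knowledge theirs is the best previous bound. For first-order logic the overhead can be made additive: Blin et al.~\cite{BFF} obtain $O(D+\log n)$ rounds on every class of bounded expansion, and so on bounded treewidth. One might expect a similar bound, or even $O(D)$, for MSO.

\subsection{Our Results}

We write $\log_D n=\log n/\log D$, taking $D\ge2$. Our first result replaces the polylogarithmic factor by this quantity.

\begin{theorem}\label{thm:upper}
Fix an integer $k\ge1$ and a CMSO sentence $\varphi$. There is a deterministic \CONGEST{} algorithm that, on any network $G$ with $n$ vertices and diameter $D$, determines in $O(D\log_D n)$ rounds whether $\tw(G)\le k$ and, if so, whether $G\models\varphi$.
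\end{theorem}

The bound is $O(D)$ when $D\ge n^{\varepsilon}$ for a fixed $\varepsilon>0$. It also holds for optimization and counting (Theorem~\ref{thm:opt}), and in particular for minimum spanning tree. Our second result shows that the factor $\log_Dn$ is needed.

\begin{theorem}\label{thm:lower}
There is a constant $D_0$ such that, for all $n\ge D\ge D_0$, each problem below requires
\[
\Omega\bigl(D\cdot\min\{D,\ \log_D n\}\bigr)
\]
rounds in \CONGEST{} on networks with at most $n$ vertices and diameter at most $D$. This holds even for algorithms with shared randomness and error probability $1/4$.
\begin{enumerate}[label=(\alph*),nosep]
\item Deciding a certain fixed MSO sentence, on planar networks of treewidth at most $3$.
\item Deciding a certain fixed CMSO sentence, on networks of treewidth at most $2$.
\item Deciding $3$-colorability, or computing a minimum spanning tree, on networks of treewidth at most $39$.
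\end{enumerate}
\end{theorem}

If $D\ge\log n/\log\log n$ then $\log_Dn=O(D)$, so in this range the complexity is $\Theta(D\log_Dn)$. For polylogarithmic $D$ in this range, the overhead over the diameter is $\Theta(\log n/\log\log n)$. Taking $D=2^{\sqrt{\log n}}$ rules out $O(D+\operatorname{polylog}n)$, so MSO is strictly harder than first-order logic on these networks. Part (b) is best possible in terms of treewidth, because on trees one convergecast decides any CMSO sentence.

For smaller diameters the lower bound is $\Omega(D^2)$, and we do not know whether it is attained in the standard model. It is attained when the \emph{topology is known}. This means that every vertex knows the graph $G$ and its identifiers, while labels and weights are known only locally.

\begin{theorem}\label{thm:known}
Fix $k$ and a CMSO sentence $\varphi$. If the topology is known, $\varphi$ can be decided deterministically on labeled networks of treewidth at most $k$ in $O(D^2)$ rounds. Moreover, parts (a) and (b) of Theorem~\ref{thm:lower} hold for labeled networks of known topology. For $k\ge2$ the complexity of CMSO in this model is therefore $\Theta(D\cdot\min\{D,\log_Dn\})$ for all $n\ge D\ge D_0$.
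\end{theorem}

\subsection{Structure of the Paper}

Section~\ref{sec:overview} explains the ideas, Section~\ref{sec:related} discusses their sources, and Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:merge} contains the main subroutine. Section~\ref{sec:mso} derives the upper bounds, and Section~\ref{sec:lower} proves the lower bounds. Open questions are listed in Section~\ref{sec:conclusion}.

\section{Overview of our techniques}\label{sec:overview}

\subsection{Merging pieces}

The algorithm of~\cite{JLMT} splits the graph recursively along separators, and it communicates through low-congestion shortcuts. We work bottom-up and need neither tool. We keep a partition of the edges into \emph{pieces}. Each piece is connected and shares only $O(k)$ vertices with the rest of the graph. Such a piece has diameter $O(kD)$, so all pieces can communicate internally at the same time. We start from single edges and merge pieces until one is left.

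In $O(D)$ rounds an edge can carry $D$ messages. We use this slack to divide the number of pieces by $D^{\Omega(1)}$ in each phase of $O(D)$ rounds. First, a BFS tree is cut into clusters, and the center of each cluster takes charge of the pieces located in it. The pieces of one center may be interleaved with those of other centers, and then the center cannot merge them. However, bounded treewidth implies that the pieces fall into a few regions, each served by $O(k)$ centers. Centers now hand small groups of pieces over to neighboring centers with larger identifiers. Each such step eliminates the smallest center of every region, although the algorithm never computes the regions. After $O(k)$ steps little interleaving is left, and each center merges what it holds.

\subsection{Why the phases are necessary}

Suppose that two adjacent vertices each have many subnetworks hanging from them, and that each subnetwork computes one value. The goal is a function of all these values that has high communication complexity. The edge between the two vertices is too narrow to help. The only other connections are paths of length $\Theta(D)$ between the subnetworks, and nothing useful can be sent along them until the values are available. So the new value appears $\Theta(D)$ rounds after the old ones.

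We nest this construction. Each level adds only a constant to the diameter and multiplies the size by $\Theta(D\log n)$. This leaves room for $\Theta(\min\{D,\log_Dn\})$ levels.

\section{Other Related Work}\label{sec:related}

Grumbach and Wu~\cite{GW09} studied distributed MSO model checking with a bound on the number of messages per link. Fomin et al.~\cite{FFMRT24} decide MSO in constantly many rounds on networks of bounded treedepth. Low-congestion shortcuts~\cite{GH16} give $\tilde O(D)$-round algorithms for minimum spanning tree on networks of bounded treewidth~\cite{HIZ16} and on networks that exclude a minor~\cite{GH21}. The known-topology model is studied in~\cite{HWZ21}.

Deciding MSO by repeatedly shrinking subgraphs with small boundary goes back to Arnborg et al.~\cite{ACPS93}, and Bodlaender and Hagerup~\cite{BH98} parallelized it. We take from Korhonen~\cite{Kor24,Kor25} the idea of keeping all pieces \emph{well-linked}, which prevents their boundaries from growing. Our regions are a form of the protrusion decompositions of~\cite{BFLPST16}. Cutting a BFS tree at overloaded edges is a standard step in shortcut constructions~\cite{GH21}. What we add is the hand-over procedure and its analysis.

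A single level of our lower bound follows the pattern of Peleg and Rubinovich~\cite{PR00} and Das Sarma et al.~\cite{DHK12}. The induction over levels is a round elimination argument in the sense of~\cite{MNSW98}. Assadi and Sundaresan~\cite{AS25} used round elimination in \CONGEST{} for triangle detection. One of our hard functions is the interleaved group product studied by Gowers and Viola~\cite{GV19}. The closest earlier bound of the form $\omega(D)$ that we know is the $\Omega(D\log D/\log\log D)$ bound of~\cite{GH16} on the quality of shortcuts in planar graphs.

\section{Preliminaries}\label{sec:prelim}

The network $G=(V,E)$ is simple and connected, with $n\ge2$. Vertices and edges may carry labels from a fixed finite set, which formulas can test. A \emph{word} has $O(\log n)$ bits, and identifiers are distinct words. As in~\cite{JLMT}, local computation is free, and a network accepts when all its vertices accept. Hidden constants in upper bounds depend on $k$ and $\varphi$ only. Throughout,
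\[
c=3k+3 .
\]
In $O(D)$ rounds the vertices can elect a leader~\cite{Pel90}, build a BFS tree $T$ rooted there, and learn $n$ and a $2$-approximation of $D$. We assume that this has been done.

\subsection{Classes of terminal graphs}

A \emph{terminal graph} $(H,W,S)$ consists of a labeled graph $H$, a list $W$ of at most $c$ of its vertices, and a set $S\subseteq V(H)\cup E(H)$. We use the following standard form of Courcelle's theorem.

\begin{proposition}[\cite{Cou90,BPT92,CE12}]\label{prop:classes}
For every CMSO formula $\varphi(X)$ there is a computable map from terminal graphs to a finite set of \emph{classes}, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item The class of $(H,W,S)$ determines which entries of $W$ belong to $S$, and whether $H\models\varphi(S)$.
\item Let $H$ be the union of edge-disjoint graphs $H_1,\dots,H_p$. Let $W_i$ be a list of at most $c$ vertices of $H_i$ that includes every vertex shared with another $H_j$, and let $W\subseteq W_1\cup\dots\cup W_p$. Then the class of $(H,W,S)$ can be computed from the lists $W,W_1,\dots,W_p$ and the classes of the terminal graphs $(H_i,W_i,S\cap(V(H_i)\cup E(H_i)))$.
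\end{enumerate}
\end{proposition}

Property (ii) is usually stated for gluing two graphs. The form above follows by replacing the $H_i$, one at a time, with fixed representatives of their classes.

\subsection{Well-linked sets}

For $A\subseteq E$, let $V(A)$ be the set of endpoints of edges of $A$, and let $G[A]=(V(A),A)$. The \emph{boundary} of $A$ is $\bd(A)=V(A)\cap V(E\setminus A)$, and $\lambda(A)=|\bd(A)|$. The function $\lambda$ is symmetric and submodular. Hence both $\lambda(A\cup B)+\lambda(A\cap B)$ and $\lambda(A\setminus B)+\lambda(B\setminus A)$ are at most $\lambda(A)+\lambda(B)$.

The set $A$ is \emph{well-linked} if it has no bipartition $(A_1,A_2)$ with $\lambda(A_1),\lambda(A_2)<\lambda(A)$. Single edges are well-linked, and so is $E$. A \emph{well-linked partition} $\cP$ is a partition of $E$ into nonempty well-linked sets, called \emph{pieces}. When applying $V$, $\bd$ or $\lambda$, or speaking of well-linkedness, we identify a set of pieces with its union. The next lemma is known~\cite{Kor24,Kor25}; we include its short proof.

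\begin{lemma}\label{lem:wl}
Let $\cP$ be a well-linked partition and let $\cA\subseteq\cP$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\cA$ is not well-linked, it splits into two sets of pieces that both have smaller $\lambda$. Consequently $\cA$ can be partitioned into at most $2^{\lambda(\cA)}$ well-linked sets of pieces.
\item If $\tw(G)\le k$, then every well-linked set $A\subseteq E$ has $\lambda(A)\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Among the bipartitions $(A_1,A_2)$ showing that $\cA$ is not well-linked, take one that splits the fewest pieces. Suppose it splits $P$. Since $P$ is well-linked, we may assume $\lambda(P\cap A_1)\ge\lambda(P)$. As $P\cap A_1=P\setminus A_2$, the two inequalities above give $\lambda(A_1\cup P)\le\lambda(A_1)$ and $\lambda(A_2\setminus P)\le\lambda(A_2)$. So $(A_1\cup P,A_2\setminus P)$ is a better choice, a contradiction. The second statement follows by induction on $\lambda(\cA)$.

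(b) By the balanced separator property of treewidth (see~\cite{Reed92}), $V=V_1\cup V_2$ where $|V_1\cap V_2|\le k+1$, no edge joins $V_1\setminus V_2$ to $V_2\setminus V_1$, and each of these two differences contains at most $\frac23\lambda(A)$ vertices of $\bd(A)$. Let $A_1$ consist of the edges of $A$ inside $V_1$, and let $A_2=A\setminus A_1$. Then $\lambda(A_i)\le\frac23\lambda(A)+k+1$, which is less than $\lambda(A)$ if $\lambda(A)>c$.
\end{proof}

\section{Merging Pieces}\label{sec:merge}

A well-linked partition $\cP$ is \emph{installed} if every piece $P$ has $\lambda(P)\le c$ and comes with the following data.
\begin{itemize}[nosep]
\item A one-word name, known to the endpoints of all edges of $P$.
\item A vertex $\home(P)\in V(P)$, and a BFS tree of $G[P]$ rooted there.
\item A \emph{record}, stored at $\home(P)$. It lists the name, the vertices of $\bd(P)$, and for each of these vertices the number of pieces containing it.
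\end{itemize}
The partition into single edges can be installed in $O(1)$ rounds. This section proves the following lemma.

\begin{lemma}\label{lem:phase}
There is a constant $C=C(k)\ge2$ with the following property. Given an integer $t\ge2$ and an installed partition $\cP$ with $N$ pieces, in $O(D+t^{16c+2})$ rounds the network can either conclude that $\tw(G)>k$, or install a partition $\cP'$ with at most $\max\{1,CN/t\}$ pieces, each a union of pieces of $\cP$.

In the second case each new piece has an \emph{owner} vertex. Within the same time bound, all owners can exchange $O(1)$ words with the home of each old piece they have merged. The home of a new piece is one of these old homes.
\end{lemma}

\subsection{Structure of well-linked partitions}

\begin{lemma}\label{lem:diam}
For nonempty $A\subseteq E$, every component of $G[A]$ has diameter at most $(\lambda(A)+1)(2D+1)$. If $A$ is well-linked, then $G[A]$ is connected.
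\end{lemma}

\begin{proof}
We may assume $A\ne E$, so $\bd(A)\neq\emptyset$. A shortest path in $G$ from a vertex of $V(A)$ to $\bd(A)$ uses only edges of $A$. Hence the balls of radius $D$ in $G[A]$ around the vertices of $\bd(A)$ cover $V(A)$. Each of these balls contains at most $2D+1$ vertices of any shortest path of $G[A]$, which gives the bound.

If $A$ is the union of two nonempty vertex-disjoint sets $A_1,A_2$, then $\lambda(A)=\lambda(A_1)+\lambda(A_2)$. Both terms are positive because $G$ is connected, so $A$ is not well-linked.
\end{proof}

The BFS trees of an installed partition are thus edge-disjoint and have depth $O(D)$. By pipelining, all homes can exchange $b$ words with each boundary vertex of their pieces in $O(D+b)$ rounds.

For $F\subseteq V$, call two pieces \emph{$F$-adjacent} if they share a vertex outside $F$. The \emph{$F$-components} of $\cA\subseteq\cP$ are the connected components of this relation restricted to $\cA$.

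\begin{lemma}\label{lem:regions}
Let $\tw(G)\le k$, let $\cP$ be a well-linked partition, and let $\cA,\cM\subseteq\cP$ be nonempty.
\begin{enumerate}[label=(\alph*),nosep]
\item $\cP\setminus\cM$ can be partitioned into at most $2|\cM|$ sets $\cR$, called \emph{regions}, with $\lambda(\cR)\le4c$.
\item $\cA$ can be partitioned into at most $1+3\cdot2^{4c}\lambda(\cA)$ well-linked sets of pieces.
\item For every integer $t\ge1$ there is a set $F$ of at most $4c|\cA|/t$ vertices such that every $F$-component of $\cA$ has at most $t$ pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a rooted binary tree with leaf set $\cP$, in which the set $\cS_u$ of leaves below each node $u$ has $\lambda(\cS_u)\le2c$. Start from $\cP$ and split recursively. A set with $\lambda>c$ is not well-linked, so it splits into two sets with smaller $\lambda$, by Lemma~\ref{lem:wl}. A set with $\lambda\le c$ and at least two pieces is split into one piece and the rest, and both sides have $\lambda\le2c$.

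(a) Let $L$ consist of the leaves in $\cM$ and their lowest common ancestors, so $|L|<2|\cM|$. For $v\in L$, let $v^+$ be the highest ancestor of $v$, possibly $v$ itself, such that the path from $v$ to $v^+$ contains no other node of $L$. The sets $\cS_{v^+}\setminus\cS_v$ partition $\cP\setminus\cM$, and each has $\lambda\le4c$.

(b) If $\lambda(\cA)=0$, then $\cA$ is well-linked. Otherwise apply (a) to a set $\cM$ formed by choosing, for each vertex of $\bd(\cA)$, one piece containing it. If a vertex of $\bd(\cA)$ lies in $V(\cR)$ for a region $\cR$, then it lies in $\bd(\cR)$. Therefore $\bd(\cA\cap\cR)\subseteq\bd(\cR)$. Split each set $\cA\cap\cR$ by Lemma~\ref{lem:wl}(a), and keep the pieces of $\cA\cap\cM$ as singletons.

(c) Repeat the following while possible. Take a lowest node with more than $t$ remaining pieces of $\cA$ below it. Add $\bd(\cS_u)$ to $F$ for both of its children $u$, and remove those pieces. There are at most $|\cA|/t$ repetitions. Each $F$-component of $\cA$ lies among the pieces removed below one child in one repetition, or among the pieces never removed. Each of these sets has at most $t$ members.
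\end{proof}

\subsection{The algorithm}

Set $q=4c$ and $s=t^{2q+2}$. The algorithm computes assignments $o_0,\dots,o_q$ of the pieces to vertices, called their \emph{owners}. It also computes sets $F_0\subseteq\dots\subseteq F_q$ of \emph{frozen} vertices. An assignment has \emph{load} $\kappa$ if, for every $b$, all homes can exchange $b$ words with the owners of their pieces, separately for each piece, in $O(D+b\kappa)$ rounds.

\paragraph{Initialization.}
Process $T$ from the leaves up. A vertex $v$ adds the number of pieces with home $v$ to the numbers sent by its children. If the sum exceeds $s$, or if $v$ is the root, then $v$ becomes a \emph{center} and sends $0$. Otherwise it sends the sum to its parent. Deleting the edges above the centers cuts $T$ into vertex-disjoint \emph{clusters}. Let $o_0(P)$ be the center of the cluster containing $\home(P)$. At most $s$ pieces use any tree edge to reach their center, so $o_0$ has load $s$. The number of centers is $M\le N/s+1$.

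Let $F_0$ be the set of vertices that lie in more than $t$ pieces. Then $|F_0|\le cN/t$, and each piece is $F_0$-adjacent to at most $ct$ others.

\paragraph{Hand-over step $j$, for $j=1,\dots,q$.}
\begin{enumerate}[nosep]
\item Each center $x$ collects the records of $\cA_x=o_{j-1}^{-1}(x)$. It computes a smallest set $F^x$ such that all $F^x$-components of $\cA_x$ have at most $t$ pieces, and notifies the vertices of $F^x$ through its pieces. Put $F_j=F_{j-1}\cup\bigcup_xF^x$. The $F_j$-components of the sets $\cA_x$ are the \emph{blocks} of step $j$.
\item Each boundary vertex learns the owners of its pieces. It tells each of these pieces whether it is frozen, and which of its pieces has the owner with the largest identifier. The homes pass this on to their owners.
\item Suppose a block $\cB\subseteq\cA_x$ is $F_j$-adjacent to a piece $Q$ with $o_{j-1}(Q)>x$. Then $x$ picks one such $Q$, and we set $o_j(P)=o_{j-1}(Q)$ for all $P\in\cB$. All other pieces keep their owner.
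\end{enumerate}
In item 3, let $P'\in\cB$ share a vertex $v\notin F_j$ with $Q$. Messages between a piece $P\in\cB$ and its new owner follow the route
\[
\home(P),\quad x,\quad \home(P'),\quad v,\quad \home(Q),\quad o_{j-1}(Q).
\]
They are tagged with the name of $P$, and each relay remembers where to forward them. In the role of $P'$, a piece relays for at most $t$ pieces. In the role of $Q$, it relays for at most $ct^2$. So if $o_{j-1}$ has load $\kappa$, then $o_j$ has load $t^2\kappa$, with a larger hidden constant. Since $q$ is a constant, all the assignments have load $st^{2q}=t^{16c+2}$.

\paragraph{Merging.}
Each center $x$ collects the records of $o_q^{-1}(x)$. These determine the boundary of every subset of $o_q^{-1}(x)$. By Lemma~\ref{lem:wl}(a), they also determine which subsets are well-linked. The center partitions $o_q^{-1}(x)$ into as few well-linked sets as possible, and these sets form $\cP'$.

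Using $T$, the network checks whether some new piece has $\lambda>c$, or whether $|\cP'|>\max\{1,CN/t\}$. If so, it reports that $\tw(G)>k$. Otherwise each new piece takes the name and home of one of its constituents. The centers send the new names and boundaries to the old homes, and the names are broadcast along the old trees. The new trees and records are then built in $O(D)$ rounds, by Lemma~\ref{lem:diam}.

The whole procedure takes $O(D+t^{16c+2})$ rounds, whatever the treewidth of $G$.

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Assume $\tw(G)\le k$. It remains to show that the two checks are passed. The first is passed by Lemma~\ref{lem:wl}(b). If $N\le s$, the root is the only center and $\cP'=\{E\}$. So assume $N>s$, which gives $M\le2N/s$. We must prove $|\cP'|=O(N/t)$. By Lemma~\ref{lem:regions}(c),
\begin{equation}\label{eq:frozen}
|F_q|\le cN/t+q\cdot4cN/t=O(N/t).
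\end{equation}

For each center $x$ in the image of $o_0$, choose a piece $P_x$ with $o_0(P_x)=x$. Apply Lemma~\ref{lem:regions}(a) to the set of chosen pieces, and regard each $\{P_x\}$ as a further region. This partitions $\cP$ into at most $3M$ regions, each with $\lambda\le q$.

Every region $\cR$ has at most $q$ owners under $o_0$. This is clear for the singletons $\{P_x\}$. For any other region, suppose $x$ owns $P\in\cR$. The cluster of $x$ is connected and contains both $\home(P)$ and $\home(P_x)$. Since $P_x\notin\cR$, the cluster meets $\bd(\cR)$. As the clusters are disjoint, there are at most $q$ such centers $x$.

We now set aside the pieces that can be affected from outside their region. Let $Z$ be the union of the boundaries of the regions, so $|Z|\le3qM$. Let $\cY_0$ be the set of pieces containing a vertex of $Z\setminus F_0$. Let $\cY_j$ be the union of the blocks of step $j$ that contain, or are $F_j$-adjacent to, a piece of $\cY_{j-1}$. These sets increase with $j$. We have $|\cY_0|\le t|Z|$ and $|\cY_j|\le(ct+1)t\,|\cY_{j-1}|$, and so
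\begin{equation}\label{eq:dirty}
|\cY_q|=O(t^{2q+1}M)=O(N/t).
\end{equation}

Call a piece \emph{settled at time $j$} if its $F_j$-component in $\cP$ has a single owner under $o_j$.

\begin{claim}\label{cl:settle}
Let $\cR$ be a region whose owners under $o_0$ are $x_1<\dots<x_p$, and let $P\in\cR\setminus\cY_j$. Then $o_j(P)\in\{x_1,\dots,x_p\}$. If $P$ is not settled at time $j$, then $o_j(P)\in\{x_i:i>j\}$.
\end{claim}

\begin{proof}
The case $j=0$ is trivial. For $j\ge1$, let $\cB$ be the block of $P$ in step $j$. Let $\cB^+$ consist of $\cB$ and the pieces $F_j$-adjacent to it. Since $P\notin\cY_j$, the set $\cB^+$ avoids $\cY_{j-1}$, and hence $\cY_0$. Thus its pieces contain no vertex of $Z\setminus F_j$. It follows that $\cB^+\subseteq\cR$, so the induction hypothesis applies to all of $\cB^+$.

If $\cB^+=\cB$, then $\cB$ is an $F_j$-component of $\cP$. It keeps its owner, and $P$ is settled at time $j$.

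Otherwise, the pieces of $\cB^+\setminus\cB$ have owners different from that of $\cB$, by the definition of a block. Since $\cB^+$ lies within one $F_{j-1}$-component of $\cP$, none of its pieces is settled at time $j-1$. By induction, all their owners under $o_{j-1}$ belong to $\{x_i:i\ge j\}$. If $\cB$ was owned by $x_j$, it is therefore handed over. Owners only increase, so in every case $o_j(P)\in\{x_i:i>j\}$.
\end{proof}

Since $p\le q$, every piece outside $\cY_q$ is settled at time $q$. We bound $\sum_x\lambda(o_q^{-1}(x))$ by counting the pairs $(v,x)$ with $v\in\bd(o_q^{-1}(x))$. For each pair, fix a piece $P\in o_q^{-1}(x)$ with $v\in\bd(P)$. At most $c|\cY_q|$ pairs have $P\in\cY_q$. For every other pair, $P$ is settled and shares $v$ with a piece of another owner, so $v\in F_q$. Moreover, $x$ is one of the at most $q$ initial owners of the region of $P$. The number of these other pairs is at most
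\[
q\sum_{\cR}|F_q\cap V(\cR)|\ \le\ q\Bigl(|F_q|+\sum_{\cR}\lambda(\cR)\Bigr)\ \le\ q\,(|F_q|+3qM),
\]
because a vertex lying in two regions is in the boundary of both. By \eqref{eq:frozen} and \eqref{eq:dirty}, $\sum_x\lambda(o_q^{-1}(x))=O(N/t)$. Finally, Lemma~\ref{lem:regions}(b) gives
\[
|\cP'|\le M+3\cdot2^{4c}\sum_x\lambda(o_q^{-1}(x))=O(N/t).\qedhere
\]
\end{proof}

\section{Decision and optimization for MSO properties}\label{sec:mso}

\subsection{The \CONGEST{} algorithm}

Let $\mathrm w$ assign polynomially bounded integer weights to the vertices and edges.

\begin{theorem}\label{thm:opt}
Fix $k$ and a CMSO formula $\varphi(X)$. In $O(D\log_Dn)$ rounds, a deterministic \CONGEST{} algorithm either correctly reports that $\tw(G)>k$, or does both of the following.
\begin{itemize}[nosep]
\item It marks a set $S$ of maximum weight with $G\models\varphi(S)$, or finds that there is none.
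\item It counts the sets $S$ with $G\models\varphi(S)$, provided that their number is bounded by a fixed polynomial in $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Start from the partition into single edges, and apply Lemma~\ref{lem:phase} repeatedly with
\[
t=\max\bigl\{\lceil C^2\rceil,\ \lfloor D^{1/(16c+2)}\rfloor\bigr\}.
\]
Each phase takes $O(D)$ rounds. Unless it reports $\tw(G)>k$, it divides the number of pieces by at least $\sqrt t$ or reduces it to one. Since $\log t=\Omega(\log D)$, the partition is $\{E\}$ after $O(\log_Dn)$ phases.

The dynamic programming is the usual one~\cite{BPT92,JLMT}. Order every boundary by identifiers. The home of a piece $P$ stores the weights of the vertices of $\bd(P)$ and a table $\OPT_P$ indexed by the classes of Proposition~\ref{prop:classes}. The entry $\OPT_P[\gamma]$ is the maximum of $\mathrm w(S\setminus\bd(P))$ over all $S\subseteq V(P)\cup P$ such that $(G[P],\bd(P),S)$ has class $\gamma$. It is $-\infty$ if there is no such $S$. A table occupies $O(1)$ words, and tables of single edges are computed directly.

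Suppose that an owner merges $P_1,\dots,P_p$ into $P$. It collects their tables and boundary weights. The sets $S$ for $P$ correspond bijectively to the tuples $(S_1,\dots,S_p)$ of sets for the $P_i$ that agree on shared vertices. By Proposition~\ref{prop:classes}, the classes $\gamma_i$ of the $S_i$ determine whether they agree. They also determine the class of $S$ and the set $U=S\cap\bigcup_i\bd(P_i)\setminus\bd(P)$. Hence $\OPT_P[\gamma]$ is the maximum of
\[
\mathrm w(U)+\sum_i\OPT_{P_i}[\gamma_i]
\]
over the agreeing tuples $(\gamma_1,\dots,\gamma_p)$ that yield $\gamma$. The owner remembers a maximizing tuple for each $\gamma$, and sends the table and the boundary weights to the new home.

At the end, the home of $E$ selects a best class among those satisfying $\varphi$. The phases are then run backwards along the same routes. An owner that receives the selected class of $P$ sends the remembered classes to the homes of $P_1,\dots,P_p$. Eventually each edge receives a class and chooses an optimal set of that class. These sets agree, and their union is an optimal solution.

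For counting, $\OPT_P[\gamma]$ is replaced by the number of sets of class $\gamma$, and the maximum of sums by a sum of products. All entries are kept modulo an $O(\log n)$-bit integer larger than the bound on the number of solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Deciding a sentence is a special case of Theorem~\ref{thm:opt}. Whenever that algorithm does not report $\tw(G)>k$, its answer is correct, whatever the treewidth. The property $\tw(G)\le k$ is MSO-definable, since it is characterized by a finite computable set of forbidden minors~\cite{Lag98}. Run the algorithm on this sentence and on $\varphi$.
\end{proof}

\subsection{Known topology}

We now prove the upper bound of Theorem~\ref{thm:known}. Everything constructed here depends on $G$ alone, so each vertex can compute it locally.

Order the vertices by their depth in $T$, breaking ties by identifier. The \emph{hub} $x(B)$ of a nonempty set $B\subseteq E$ is the first vertex of $V(B)$. Let $B$ be well-linked with $|B|\ge2$. Consider the partitions of $B$ into well-linked sets in which each edge incident with $x(B)$ is a part by itself. Let $\cQ(B)$ be one with the fewest parts. Starting from $E$ and giving each such $B$ the children $\cQ(B)$, we obtain a hierarchy whose leaves are the single edges.

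\begin{lemma}\label{lem:height}
The hierarchy has height at most $c(D+1)$.
\end{lemma}

\begin{proof}
Let $d(B)$ be the least depth of a vertex of $V(B)$, and let $W(B)$ be the set of vertices of $V(B)$ at that depth. If $d(B)>0$, the edges from $W(B)$ to their parents lie outside $B$, so $W(B)\subseteq\bd(B)$. In all cases $|W(B)|\le c$. A child $Q$ of $B$ that is not a leaf avoids $x(B)$. So either $d(Q)>d(B)$, or $d(Q)=d(B)$ and $W(Q)\subsetneq W(B)$.
\end{proof}

\begin{lemma}\label{lem:route}
Using only edges of $B$, one word for each $Q\in\cQ(B)$ can be sent from $x(Q)$ to $x(B)$ in $O(D)$ rounds in total.
\end{lemma}

\begin{proof}
Put $x=x(B)$, $L=(5c+1)(2D+1)$ and $K=1+2^{5c+1}$. For $Z\subseteq B$, call a part $Q\in\cQ(B)$ \emph{far} if no path of length at most $L$ with edges in $B\setminus Z$ joins $x(Q)$ to $x$. We first show that at most $K|Z|$ parts are far.

For $Z=\emptyset$ this follows from Lemma~\ref{lem:diam}. Otherwise, extend $\cQ(B)$ by single edges to a well-linked partition of $E$. Apply Lemma~\ref{lem:regions}(a), with $\cM$ the set of at most $|Z|$ parts that meet $Z$. For a region $\cR$, let $A$ be the set of edges of $B$ that lie in $\cR$. Then $A$ avoids $Z$ and $\lambda(A)\le5c$. By Lemma~\ref{lem:diam}, each part contained in $A$ lies in one component of $G[A]$, and the parts in a component containing $x$ are not far. The union of the other components has $\lambda\le5c$ and has no edge incident with $x$. By Lemma~\ref{lem:wl}(a) and the minimality of $\cQ(B)$, this union consists of at most $2^{5c}$ parts. Summing over the regions and adding $\cM$ gives the bound $K|Z|$.

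Now form a flow network with nodes $(v,i)$, for $v\in V(B)$ and $0\le i\le L$. It has arcs $(v,i)\to(v,i+1)$ of infinite capacity. It has arcs $(u,i)\to(v,i+1)$ of capacity $K$, for both orientations of each edge $uv\in B$. For each part $Q$, a source has an arc of capacity $1$ to $(x(Q),0)$. The sink is $(x,L)$.

Consider a cut of finite capacity, and let $Z$ be the set of edges having an arc in the cut. The source arc of every part that is not far must belong to the cut. So the capacity of the cut is at least $K|Z|+(|\cQ(B)|-K|Z|)=|\cQ(B)|$. Hence some integral flow saturates all source arcs. This flow is a schedule of $L$ steps, with at most $K$ words per edge and direction in each step.
\end{proof}

Process the hierarchy from the deepest level to the root. The hub of $B$ collects the tables of its children by Lemma~\ref{lem:route}, and combines them as in Theorem~\ref{thm:opt}. Sets on the same level are edge-disjoint, so each level takes $O(D)$ rounds. By Lemma~\ref{lem:height} the total is $O(D^2)$.

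\section{The Lower Bound}\label{sec:lower}

\subsection{Two hard functions}

We treat two cases together. Each consists of a finite set $\Gamma$, functions $g\colon\Gamma^m\times\Gamma^m\to\Gamma$ for all $m$, and a set of \emph{positive} values.
\begin{itemize}[nosep]
\item \emph{Group case.} $\Gamma$ is the alternating group on $\{1,\dots,5\}$, with products read from left to right, and $g(a,b)=a_1b_1a_2b_2\cdots a_mb_m$. A value is positive if it moves the point $1$.
\item \emph{Parity case.} $\Gamma=\mathbb F_2$ and $g(a,b)=\sum_ia_ib_i$. The only positive value is $0$.
\end{itemize}
In the parity case the next lemma is Lindsey's lemma (see~\cite{CG88}). In the group case stronger results are known~\cite{GV19,Sha16}, but the form we need has a short proof.

\begin{lemma}\label{lem:disc}
There are constants $K_0$ and $\gamma<1$ such that, for all $m$, all $f,f'\colon\Gamma^m\to[0,1]$ and all $z\in\Gamma$,
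\[
\Bigl|\E_{a,b}\Bigl[f(a)f'(b)\bigl(\mathbf 1[g(a,b)=z]-1/|\Gamma|\bigr)\Bigr]\Bigr|\le K_0\gamma^m ,
\]
where $a,b$ are independent and uniform in $\Gamma^m$.
\end{lemma}

\begin{proof}
In the parity case, the matrix $((-1)^{g(a,b)})_{a,b}$ has operator norm $2^{m/2}$, which gives the bound $2^{-m/2}$.

In the group case, let $u(y)=\mathbf 1[y=z]-1/|\Gamma|$. By two applications of the Cauchy--Schwarz inequality, the fourth power of the left-hand side is at most
\[
\E_{a,a',b,b'}\bigl[u(g(a,b))\,u(g(a,b'))\,u(g(a',b))\,u(g(a',b'))\bigr].
\]
The four arguments of $u$ form the position after $m$ steps of a random walk on $\Gamma^4$. Its steps are $(xy,xy',x'y,x'y')$, with $x,x',y,y'$ independent and uniform. The possible steps include the identity and all elements $(x,x,1,1)$, $(1,1,x,x)$, $(y,1,y,1)$ and $(1,y,1,y)$. Their commutators include $([x,y],1,1,1)$, and likewise in each other coordinate. Since $\Gamma$ is generated by its commutators, the steps generate $\Gamma^4$. The walk therefore converges exponentially fast to the uniform distribution. Under that distribution the expectation is $0$.
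\end{proof}

\subsection{The networks}

Fix integers $\ell\ge2$ and $m\ge1$. The network $H_0$ is a single vertex, which is its root. We call it a \emph{leaf}. It holds an input from $\Gamma$, which is its \emph{value}.

To build $H_j$, take two adjacent new vertices $r,r'$ and $2m$ copies $A_1,B_1,\dots,A_m,B_m$ of $H_{j-1}$, called the \emph{children}. The root of $H_j$ is $r$. Join $r$ to the root of every $A_i$, and join $r'$ to the root of every $B_i$. For each $i$, connect the roots of $A_i$ and $B_i$ by a new path with $\ell$ edges, called a \emph{link}. In the group case, also link the roots of $B_i$ and $A_{i+1}$ for each $i<m$. Define
\[
\val(H_j)=g\bigl((\val A_i)_{i\le m},(\val B_i)_{i\le m}\bigr).
\]

By induction, $H_h$ has at most $\ell(6m)^h$ vertices, all within distance $2h+\ell$ of the root. Children are attached at single vertices, so planarity and treewidth can be checked on one level. In the group case a level is a path together with the two vertices $r,r'$. It has treewidth at most $3$. It is also planar: draw $r$ above the path, $r'$ below it, and the edge $rr'$ around one end. In the parity case a level is a union of internally disjoint paths from $r$ to $r'$, and has treewidth at most $2$.

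\subsection{Round elimination}

Attach a pendant vertex $o$ to the root of $H_h$. Fix a deterministic algorithm on this network that sends $\beta$ bits per edge, direction and round. The vertices may know the topology. Give the leaves independent uniform inputs.

For a copy $J$ of some $H_j$ in the construction, let $x_{\bar J}$ denote the inputs outside $J$. At most three edges leave $J$, all at its root. Let $\pi_J(\rho)$ be the list of messages that the root sends on these edges in the first $\rho$ rounds. Put
\[
\rho_j=j(\ell-1),\qquad \eta=2^{5\beta\ell}\,|\Gamma|\,K_0\gamma^m,\qquad \varepsilon_0=0,\qquad \varepsilon_j=4m\varepsilon_{j-1}+\eta .
\]
Below, \emph{close} refers to total variation distance. The letter $U$ denotes a uniform element of $\Gamma$, independent of everything else.

\begin{lemma}\label{lem:elim}
For every copy $J$ of $H_j$, the triple $(x_{\bar J},\pi_J(\rho_j),\val J)$ is $\varepsilon_j$-close to $(x_{\bar J},\pi_J(\rho_j),U)$.
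\end{lemma}

\begin{proof}
For $j=0$, no message has been sent and the value is an independent uniform input. Let $j\ge1$. Let $Y$ consist of $x_{\bar J}$ and the lists $\pi_I(\rho_{j-1})$ for all $2m$ children $I$ of $J$. Let $a$ and $b$ be the vectors of values of the $A_i$ and of the $B_i$.

\emph{Step 1: $(Y,a,b)$ is $2m\varepsilon_{j-1}$-close to $(Y,a^*,b^*)$, where $(a^*,b^*)$ is uniform and independent of $Y$.}
For a child $I$, the pair $(x_{\bar I},\pi_I(\rho_{j-1}))$ determines the execution outside $I$ during the first $\rho_{j-1}$ rounds. So it determines $Y$ and the values of all other children. We may therefore replace the $2m$ values by independent uniform ones, one at a time. By induction each replacement costs at most $\varepsilon_{j-1}$.

\emph{Step 2: given $Y=y$, the inputs of different children are independent.}
The value $y$ determines the first $\rho_{j-1}$ rounds at all vertices outside the children. In particular it determines the messages entering each child. By induction on the rounds, the event $Y=y$ says exactly that $x_{\bar J}$ is as prescribed and that each child, when fed these messages, emits its prescribed list. This is a separate condition on the inputs of each child. Let $x_A$ and $x_B$ denote the inputs of all the $A_i$ and of all the $B_i$. Given $Y=y$, the pair $(x_A,x_B)$ is then uniform on a product set $\cX_A\times\cX_B$.

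\emph{Step 3: a short protocol.}
Fix $y$, known to two players. Alice holds $x_A\in\cX_A$ and simulates the $A_i$, the vertex $r$, and everything outside $J$. Bob holds $x_B\in\cX_B$ and simulates the $B_i$ and $r'$. They run the algorithm through round $\rho_j$.

Consider the message that a link delivers to one of its ends in a round $\rho\le\rho_j$. It depends only on the earlier messages sent by that same end, and on the messages sent by the other end up to round $\rho-(\ell-1)\le\rho_{j-1}$. The latter are recorded in $y$. So the links require no communication between the players.

The first $\rho_{j-1}$ rounds on the edge $rr'$ are also determined by $y$. The players exchange the messages on this edge in the remaining $\ell-1$ rounds. Alice then sends the last $\ell-1$ rounds of $\pi_J(\rho_j)$; its earlier rounds are determined by $y$. The transcript $\Sigma$ has at most $5\beta\ell$ bits, and $(Y,\Sigma)$ determines $(x_{\bar J},\pi_J(\rho_j))$.

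\emph{Step 4: the transcript hides the value.}
Turn this into a private-coin protocol whose inputs are value vectors. Given a vector in $\Gamma^m$, Alice draws $x_A$ uniformly among the members of $\cX_A$ with those values. If there is none, she uses a fixed member of $\cX_A$. Bob does the same. By Step 2, running this protocol on $(Y,a,b)$ reproduces the true distribution of $(Y,\Sigma,\val J)$.

Run it instead on $(Y,a^*,b^*)$, and call the transcript $\Sigma^*$. For fixed $y$, the probability of a given transcript has the form $f(a^*)f'(b^*)$, with $f,f'$ taking values in $[0,1]$. Sum Lemma~\ref{lem:disc} over all transcripts and all $z\in\Gamma$. This shows that $(Y,\Sigma^*,g(a^*,b^*))$ is $\eta$-close to $(Y,\Sigma^*,U)$.

By Step 1, $(Y,\Sigma,\val J)$ is $2m\varepsilon_{j-1}$-close to $(Y,\Sigma^*,g(a^*,b^*))$, and $(Y,\Sigma^*,U)$ is $2m\varepsilon_{j-1}$-close to $(Y,\Sigma,U)$. The triangle inequality completes the proof.
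\end{proof}

\subsection{Reductions}

Let $H^*$ be the network $H_1$ with $m=1$, in which the edge $rr'$ is subdivided into a path with $\ell$ edges. It will give the bound $\Omega(D)$ in the extreme range of parameters. We treat minimum spanning tree as the decision problem of whether a designated edge belongs to the tree that is output.

\begin{lemma}\label{lem:reduce}
Let $H$ be $H_h$ with $1\le h\le\ell$, or $H^*$. Use the parity case for problem (b) of Theorem~\ref{thm:lower}, and the group case for the other problems. For each problem, $H$ and its inputs define an instance $G$ in the stated class such that:
\begin{itemize}[nosep]
\item $G$ has $O(|V(H)|)$ vertices and diameter $O(\ell)$;
\item $G$ is a yes-instance if and only if $\val(H)$ is positive;
\item $H$ can simulate an algorithm on $G$ round by round, with messages larger by a constant factor.
\end{itemize}
For (a) and (b) there are also labeled instances of this kind whose topology does not depend on the inputs.
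\end{lemma}

\begin{proof}
\emph{Wires.} In the group case, replace each vertex $v$ of $H$ by a clique on ten vertices $v_i^{\rm in},v_i^{\rm out}$, for $1\le i\le5$. Replace each edge by a complete bipartite graph. The resulting graph $\hat H$ has treewidth at most $39$. We now mark some of its edges.

At a leaf $v$ with input $\sigma$, mark the edges $v_i^{\rm in}v_{\sigma(i)}^{\rm out}$. In each copy of $H_j$ with $j\ge1$, consider the cycle that starts at $r$, visits the roots of $A_1,B_1,\dots,A_m,B_m$ along the links, and returns through $r'$. For each $i$, take the path of $\hat H$ from $r_i^{\rm in}$ to $r_i^{\rm out}$ that follows this cycle, passing through $v_i^{\rm in}$ and then $v_i^{\rm out}$ at every other vertex $v$. Mark all its edges, except the edges $v_i^{\rm in}v_i^{\rm out}$ where $v$ is the root of a child.

By induction, the marked edges inside a copy with root $r$ and value $\sigma$ form five disjoint paths, joining $r_i^{\rm in}$ to $r_{\sigma(i)}^{\rm out}$. For the root $r$ of $H$, put $s=r_1^{\rm in}$ and $t=r_1^{\rm out}$. Then $\val(H)$ is positive if and only if no marked path joins $s$ to $t$.

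\emph{Minimum spanning tree.} In $\hat H$, give weight $1$ to the marked edges, weight $2$ to the edge $st$, and weight $3$ to all other edges. If no marked path joins $s$ to $t$, then $st$ belongs to every minimum spanning tree. Otherwise it belongs to none.

\emph{$3$-colorability.} Replace each edge $uv$ of $\hat H$ by two new vertices, both adjacent to $u$ and to $v$. Make these two vertices adjacent if $uv$ is marked. Then add the edge $st$. The treewidth remains at most $39$. In a $3$-coloring, the gadget of a marked edge forces $u$ and $v$ to have the same color, and imposes nothing else. The gadget of an unmarked edge imposes nothing. So the graph is $3$-colorable if and only if no marked path joins $s$ to $t$.

\emph{Problem (a).} Label the vertices and the vertex--edge incidences of $H$, from a fixed finite set, so that the labels describe $s$, $t$ and the marked edges of $\hat H$. A vertex set of $\hat H$ is a $10$-tuple of vertex sets of $H$. Hence one MSO sentence on the labeled graph $H$ can say that some vertex set of $\hat H$ contains $s$, omits $t$, and is closed under marked edges.

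\emph{Problem (b).} Use labels to describe the role of each vertex and incidence, and the inputs. A CMSO sentence can then assert the existence of a set $X$ of roots with the following three properties. A leaf is in $X$ if and only if its input is $1$. Any other root is in $X$ if and only if, for an odd number of its children $A_i$, both ends of the link of $A_i$ are in $X$. The root of $H$ is not in $X$.

In (a) and (b), subdivide each edge twice and move the incidence labels to the new vertices. This gives vertex-labeled instances of fixed topology. To remove the labels, number them $1,\dots,\Lambda$. To a vertex with label $i$, attach $i+1$ pendant vertices and a pendant path with $\Lambda+2-i$ new vertices. The old vertices are now those with at least two neighbors of degree one, and the number of such neighbors gives the label. So the sentences can be translated to the unlabeled graph. These operations preserve planarity and the bounds on treewidth.

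In all cases each vertex of $H$ simulates the vertices that replace it or are attached to it, and each edge gadget is simulated by the endpoints of the corresponding edge. Each edge of $H$ then carries $O(1)$ edges of $G$. An input affects only the part of $G$ simulated by its own leaf.
\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:known}]
Consider an algorithm for one of the problems, with error at most $1/4$ and running time $R$. By Lemma~\ref{lem:reduce}, it decides in $R$ rounds on $H$ whether $\val(H)$ is positive, using messages of $\beta=O(\log n)$ bits. For sufficiently large constants $K_1$ and $K_2$, set
\[
\ell=\lfloor D/K_1\rfloor,\qquad m=\lceil K_2\,\ell\log n\rceil .
\]
Take $D_0$ large enough that $\ell\ge12$. Let $h$ be the largest integer with $h\le\ell$ and $K_1\ell(6m)^h\le n$. By the choice of $K_1$, the instances obtained from $H_h$ and from $H^*$ have at most $n$ vertices and diameter at most $D$.

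Put $\mu=\min\{D,\log_Dn\}$. We claim that $h\ge\delta\mu-1$ for a constant $\delta>0$. We may assume $\mu\ge2$, so $\log(n/D)\ge\frac12\log n$. Also
\[
h\ge\min\bigl\{\ell,\ \lfloor\log(n/D)/\log(6m)\rfloor\bigr\}
\qquad\text{and}\qquad
\log(6m)=O(\log D+\log\log n).
\]
If $D\ge\sqrt{\log n}$, the quotient is $\Omega(\log_Dn)$. Otherwise it is $\Omega(\log n/\log\log n)$, which is $\Omega(D)$. This proves the claim.

\emph{Case $h\ge4$.} After the algorithm ends on $H_h$, the conjunction of all outputs can be brought to the root and sent to $o$ in $2h+\ell+1$ more rounds. Suppose that $R+2h+\ell+1\le\rho_h$. Then the verdict is part of $\pi_{H_h}(\rho_h)$.

By the choice of $K_2$, we have $\varepsilon_h\le(6m)^h\eta\le n\eta\le\varepsilon$, where $\varepsilon=1/100$. Apply Lemma~\ref{lem:elim} for each outcome of the random bits, and average. It follows that the pair (verdict, value) is $\varepsilon$-close to the pair (verdict, $U$).

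Let $\nu$ be the overall probability of acceptance, and let $p\in\{1/2,4/5\}$ be the fraction of positive values. Correctness on positive and on negative inputs gives, respectively,
\[
\tfrac34(p-\varepsilon)\le p\nu+\varepsilon
\qquad\text{and}\qquad
(1-p)\nu-\varepsilon\le\tfrac14(1-p+\varepsilon).
\]
The first inequality forces $\nu>0.7$ and the second forces $\nu<0.4$, a contradiction. Hence
\[
R>h(\ell-3)-\ell-1\ge h\ell/4=\Omega(D\mu).
\]

\emph{Case $h<4$.} Now $\mu=O(1)$, so it suffices to show $R\ge\ell/2$. The two leaves of $H^*$ are at distance $\ell$. There are $u,z\in\Gamma$ such that the inputs $(u,z)$ and $(z,u)$ are positive and $(u,u)$ is not. In the group case, let $u$ be the identity and let $z$ be positive. In the parity case, let $u=1$ and $z=0$.

If $R<\ell/2$, no vertex's output depends on both inputs. So on input $(u,u)$, each vertex behaves as it does on $(u,z)$ or as it does on $(z,u)$, with the same random bits. The input $(u,u)$ is then rejected with probability at most $1/2$, a contradiction.

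Both cases allow the vertices to know the topology of $H$. They therefore apply to the labeled instances of Lemma~\ref{lem:reduce} in the known-topology model.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $D\ge\log n/\log\log n$, the distributed version of Courcelle's theorem costs $\Theta(D\log n/\log D)$ rounds. The same is true of $3$-colorability and of minimum spanning tree, once the treewidth bound is a large enough constant.

The main case left open is that of smaller diameter and unknown topology. There the complexity lies between $\Omega(D^2)$ and $O(D\log_Dn)$. We expect $\Theta(D^2)$, but we have not proved any upper bound independent of $n$. By Theorem~\ref{thm:known}, a better lower bound would have to exploit the vertices' ignorance of the topology.

Two smaller questions remain. Our lower bound for treewidth $2$ uses counting modulo $2$; does it hold for plain MSO in the whole range? Also, our algorithm does not output the logarithmic-depth tree decomposition of~\cite{JLMT}. Can that decomposition be built in $O(D\log_Dn)$ rounds as well?

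\end{document}
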